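\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf Product Structure of Optimal Size\\ for Graphs with Small Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Seymour and Thomas [1990] showed that $n$-vertex graphs excluding a fixed minor have separators of order $\OO(\sqrt n)$. Distel et al.\ [2022] strengthened this by embedding each such graph in the strong product of a graph of treewidth $4$ and a complete graph of order $\OO(\sqrt n)$. We show that if polylogarithmic treewidth is allowed, then the complete graph is not needed, and the product need not be larger than the graph it describes. There is an explicit graph $H$ with $m$ vertices and pathwidth $\OO(t\log^9 m)$ such that every $K_t$-minor-free graph with $m^2$ vertices is a spanning subgraph of $H\boxtimes H$. This follows from a theorem in every dimension $d\ge2$, which turns a separator theorem with vertex costs into a product of $d$ factors, and which has a converse. For bounded degree we obtain a characterisation with no logarithmic loss: a hereditary class of bounded degree has strongly sublinear separators if and only if, for some $d$, its $n$-vertex members are subgraphs of the $d$-th strong power of a tree with $\OO(n^{1/d})$ vertices.
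\end{abstract}

\section{Introduction}

Balanced separators and treewidth are the standard ways of saying that a graph can be taken apart cheaply. Lipton and Tarjan~\cite{LT} proved that $n$-vertex planar graphs have balanced separators of order $\OO(\sqrt n)$. Alon, Seymour and Thomas~\cite{AST} extended this to $K_t$-minor-free graphs, and Conroy, Le and Spalding-Jamieson~\cite{CLS} recently obtained the optimal bound $\OO(t\sqrt n)$.

The model for these theorems is the $\sqrt n\times\sqrt n$ grid. It has small separators for a transparent reason: it is a product of two tree-like graphs with $\sqrt n$ vertices each. This paper shows that the same reason applies, up to a polylogarithmic factor, to every graph excluding a minor. Throughout, $A\boxtimes B$ is the strong product of $A$ and $B$, and $G$ is \defn{contained} in $X$ if some subgraph of $X$ is isomorphic to $G$.

Two kinds of product structure theorem are known for $K_t$-minor-free graphs $G$. In the first, one factor is small but complete. Building on work of Illingworth, Scott and Wood~\cite{ISW}, Distel et al.~\cite{Source} proved that $G$ is contained in $H\boxtimes K_m$ with $\tw(H)\le4$ and $m\in\OO_t(\sqrt n)$. In the second, both factors are tree-like but their size is not controlled. Liu, Norin and Wood~\cite{LNW} proved that $G$ is contained in $H_1\boxtimes H_2$ with $\tw(H_i)\in\OO_t(1)$. Such a product does not certify small separators, since every bipartite graph is contained in a product of two stars. Our first theorem makes both factors small and tree-like at once.

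\begin{thm}\label{Main}
For all integers $t,m\ge2$ there is a graph $H$ with exactly $m$ vertices and pathwidth $\OO(t\log^9m)$ such that every $K_t$-minor-free graph with at most $m^2$ vertices is contained in $H\boxtimes H$.
\end{thm}

The number of vertices in $H$ is clearly optimal. Since $\tw(H\boxtimes H)<(\tw(H)+1)m$, Theorem~\ref{Main} recovers the $\OO(t\sqrt n)$ separator bound up to a polylogarithmic factor. For the same reason, the lower bound of Gilbert, Hutchinson and Tarjan~\cite{GHT} for graphs of genus $\Theta(t^2)$ shows that the dependence on $t$ must be linear. Some power of $\log m$ is also necessary; see Proposition~\ref{Lower}. The proof does not use the Graph Minor Structure Theorem.

The graph $H$ is easy to describe. Place $1,\dots,m$ around a cycle. For $x,y\in[m]^d$, let $\|x-y\|$ be the largest cyclic distance between corresponding coordinates, and let $h(x)$ be the largest power of $2$ that divides every coordinate of $x$. For $w\ge1$, let $Q^d_{m,w}$ be the graph with vertex-set $[m]^d$ in which distinct $x$ and $y$ are adjacent if
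\[\|x-y\|\le w\max\{h(x),h(y)\}.\]
Then $Q^d_{m,w}$ is a spanning subgraph of the $d$-th strong power of $Q^1_{m,w}$, and $Q^1_{m,w}$ has pathwidth $\OO(w\log m)$. We take $H:=Q^1_{m,w}$.

We in fact determine which graphs are contained in $Q^d_{m,w}$, up to a polylogarithmic factor in $w$. For $d\ge2$ and $\sigma\ge1$, say a graph $G$ is \defn{$(d,\sigma)$-separable} if for all costs $c:V(G)\to\RR_{\ge0}$ and weights $\mu:V(G)\to\RR_{\ge0}$ there is a set $S\subseteq V(G)$ with
\[c(S)\le\sigma\|c\|_{d/(d-1)}\]
such that each component of $G-S$ has weight at most $\frac12\mu(V(G))$. With unit costs this is a separator of order $\sigma n^{1-1/d}$. The \defn{ply} of a family of balls is the largest number of them with a common point.

\begin{thm}\label{General}
Let $d,m\ge2$ be integers.
\begin{enumerate}[(a)]
\item Every $(d,\sigma)$-separable graph with at most $m^d$ vertices is contained in $Q^d_{m,w}$, where $w\in\OO_d(\sigma\log^{3+9/d}m)$.
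\item For each $w\ge1$, the graph $Q^d_{m,w}$ is contained in the intersection graph of a family of balls in $\RR^d$ with ply $\OO_d(w^d\log m)$.
\item Every graph contained in the intersection graph of a family of balls in $\RR^d$ with ply $k$ is $(d,\OO_d(k^{1/d}))$-separable.
\end{enumerate}
\end{thm}

So for every graph, the least possible values of $\sigma$, $w$ and $k^{1/d}$ agree up to polylogarithmic factors, with the same $d$ throughout. The substance is part (a). Part (c) is essentially the geometric separator theorem of Miller, Teng, Thurston and Vavasis~\cite{MTTV}. They combined it with Koebe's circle packing theorem to reprove the Lipton--Tarjan theorem. Theorem~\ref{General} gives an approximate circle packing theorem, still in the plane, for every excluded minor.

\begin{cor}\label{Discs}
Every $K_t$-minor-free graph with $n\ge2$ vertices is contained in the intersection graph of a family of discs in $\RR^2$ with ply $\OO(t^2\log^{17}n)$.
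\end{cor}

Our last result concerns ordinary separators, without costs. For graphs of bounded degree, and with more factors, the logarithms disappear and the factors become trees.

\begin{thm}\label{Trees}
The following are equivalent for a hereditary class $\GG$ with bounded maximum degree:
\begin{enumerate}[(1)]
\item $\GG$ has strongly sublinear separators;
\item there is an integer $d$ such that every $n$-vertex graph in $\GG$ is contained in the $d$-th strong power of a tree $T$ with $\OO(n^{1/d})$ vertices.
\end{enumerate}
Moreover, $T$ can be chosen to depend only on $\GG$ and $n$.
\end{thm}

The product in (2) has $\OO(n)$ vertices and $\OO(n)$ edges, and it has no large complete factor.

\subsection{Related Work}

Dujmovi\'c et al.~\cite{DJMMUW} proved that every planar graph is contained in $H\boxtimes P$, where $H$ has bounded treewidth and $P$ is a path. No such theorem gives a product of near-linear size. Indeed, for the disjoint union of a star and a square grid, each with $n$ vertices, one needs $|V(H)|\ge n/3$ and $|V(P)|\ge\sqrt n/(\tw(H)+1)$.

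Dvo\v r\'ak and Wood~\cite{DW} described classes with strongly sublinear separators by products $H\boxtimes K_m$ with $m$ polynomial in $n$. Distel et al.~\cite{Fans} showed that for minor-free graphs one may take $H$ to be a fan and $m\in\OO_t(\sqrt n\log^2n)$. These results simplify the first factor, whereas ours replace the second. Theorem~\ref{Main} does not imply the results of \cite{Source,Fans,LNW}, because the treewidth of its factors is unbounded. The degree-counting argument of Chung and Graham~\cite{CG} shows that this cannot be avoided when one graph $H$ serves the whole class. It also shows that a universal tree as in Theorem~\ref{Trees} need not exist without the degree bound.

\begin{prop}\label{Lower}
Fix $d$. If $H$ has $\OO(n^{1/d})$ vertices and its $d$-th strong power contains every $n$-vertex forest, then $\tw(H)\in\Omega(\log^{1/d}n)$.
\end{prop}

\begin{proof}
For each $j\in[n]$, the power contains $j$ disjoint stars of order $\lfloor n/j\rfloor$. So the sum of $\deg(x)+1$ over its vertices is at least $\sum_j\lfloor n/j\rfloor\in\Omega(n\log n)$. This sum equals $(2|E(H)|+|V(H)|)^d$, and $|E(H)|\le\tw(H)\,|V(H)|$.
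\end{proof}

Sparse universal graphs, without the requirement of being a product, have a long history; see \cite{BCLR,Capalbo} for bounded degree and \cite{EJM,DGJMMW} for planar and minor-free graphs. Closer in spirit to Theorem~\ref{General} is the theorem of Krauthgamer and Lee~\cite{KL} that graphs of polynomial growth are contained in products of boundedly many paths.

The proof of Theorem~\ref{General}(a) draws on three sources. Biswal, Lee and Rao~\cite{BLR}, Kelner, Lee, Price and Teng~\cite{KLPT} and Lee~\cite{Lee} reweighted minor-free graphs so that balls contain few vertices. Feige~\cite{Feige} and Rao~\cite{Rao} bounded the fibres of random Lipschitz maps, a method also used in \cite{KL,Fans}. Burago and Kleiner~\cite{BK} moved evenly spread point sets onto the integer lattice using a map with prescribed Jacobian and Hall's theorem. We add three steps. The weights are made to control their own distribution, which handles vertices of large degree. The random map is made almost uniform, which gives the exact size. Finally, the lattice points are permuted so that heavy vertices occupy points $x$ with $h(x)$ large.

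\section{Background}

Graphs are finite and simple, $[n]:=\{1,\dots,n\}$, and $\log$ is binary. The powers of $2$ are $1,2,4,\dots$. For a function $c$ and a set $S$, let $c(S):=\sum_{v\in S}c(v)$. Let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$.

The \defn{strong product} of graphs $A_1,\dots,A_d$ has vertex-set $V(A_1)\times\dots\times V(A_d)$, and two distinct vertices are adjacent if they are equal or adjacent in every coordinate. If each $A_i$ equals $A$, then it is the \defn{$d$-th strong power} of $A$. A \defn{path-decomposition} of $G$ is a sequence of vertex sets, called \defn{bags}, such that each vertex lies in a non-empty interval of bags and the ends of each edge share a bag. The \defn{pathwidth} of $G$ is the least possible size of a largest bag, minus $1$. It is an upper bound on the treewidth $\tw(G)$.

A \defn{balanced separator} in an $n$-vertex graph is a set whose removal leaves components of order at most $n/2$. Every graph $G$ has one of order at most $\tw(G)+1$. A class is \defn{hereditary} if it is closed under taking induced subgraphs. It has \defn{strongly sublinear separators} if, for some $\beta<1$, its $n$-vertex members have balanced separators of order $\OO(n^\beta)$.

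Every subgraph of a $(d,\sigma)$-separable graph is $(d,\sigma)$-separable, as is seen by giving deleted vertices zero cost and weight. Adding isolated vertices also preserves the property, since a vertex with more than half the weight is itself a suitable separator.

Let $\TT_L:=(\RR/L\ZZ)^d$, with the distance $\|x-y\|$ induced by the maximum norm. We regard $[m]^d$ as a subset of $\TT_m$.

We use two results from the literature. The first is due to Rivi\`ere and Ye~\cite{RY}. It is stated in this form, including the bound on the inverse, in \cite[Appendix~A]{ACG}.

\begin{lem}[\cite{RY,ACG}]\label{Jacobian}
For each $d\ge2$ there is a constant $C$ such that for each $\alpha\in[\frac14,\frac34]$ there is a homeomorphism $\Phi$ of $[0,1]^d$ with the following properties. It fixes the boundary pointwise. Both $\Phi$ and $\Phi^{-1}$ are $(1+C|1-2\alpha|)$-Lipschitz. Almost everywhere, its Jacobian equals $2\alpha$ on the half $x_d<\frac12$ and $2(1-\alpha)$ on the half $x_d>\frac12$.
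\end{lem}

The second is Dvo\v r\'ak's theorem on fractional fragility.

\begin{lem}[\cite{Dvorak}]\label{Fragile}
Let $\GG$ be a hereditary class with bounded maximum degree and strongly sublinear separators. For each $\eta>0$ there is an integer $c$ such that every $G\in\GG$ has a random set $S\subseteq V(G)$ for which $\Pr(v\in S)\le\eta$ for each vertex $v$, and each component of $G-S$ has at most $c$ vertices.
\end{lem}

We also need two standard tools. By Bernstein's inequality, if $Y$ is a sum of independent random variables with values in $[0,M]$, then for $\tau>0$,
\begin{equation}\label{Bernstein}
\Pr(|Y-\EE Y|>\tau)\le2\exp\Big(-\frac{\tau^2}{2M(\EE Y+\tau)}\Big).
\end{equation}
The Local Lemma is used in the following form. Consider finitely many events determined by independent variables. Suppose that for each event, the events sharing a variable with it (itself included) have total probability at most $\frac14$. Then with positive probability no event occurs.

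\section{Proof of Theorem~\ref{General}}

This section first proves part (a), and then the two short converse statements. Implicit constants depend only on $d$. Until the end of the proof of (a), let $G$ be a $(d,\sigma)$-separable graph with vertex-set $V$. By adding isolated vertices, assume $n:=|V|=m^d$. Let $\ell:=\lfloor\log n\rfloor+1$.

We start with a dual form of separability.

\begin{lem}\label{Random}
For all $\nu:V\to\RR_{\ge0}$ and $M>0$ there is a random set $S\subseteq V$ such that each component of $G-S$ has $\nu$-weight at most $M$, and the probabilities $p(v):=\Pr(v\in S)$ satisfy $\sum_vp(v)^d\in\OO(\sigma^d\nu(V)/M)$.
\end{lem}

\begin{proof}
Call $S$ \defn{valid} if each component of $G-S$ has $\nu$-weight at most $M$. Let $d':=d/(d-1)$. Given costs $c$, build a valid set in stages indexed by a decreasing integer $i\ge0$. At stage $i$, apply separability to each current component with weight in $(2^iM,2^{i+1}M]$. These components are disjoint, and there are at most $\nu(V)/(2^iM)$ of them. By H\"older's inequality, the stage costs at most $\sigma(\nu(V)/(2^iM))^{1/d}\|c\|_{d'}$. Summing over $i$, some valid set has cost at most $\kappa\|c\|_{d'}$, where $\kappa\in\OO(\sigma(\nu(V)/M)^{1/d})$.

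Let $p$ minimise $\sum_vp(v)^d$ over the convex hull of the indicator vectors of valid sets, and let $c(v):=p(v)^{d-1}$. The derivative at $p$ in the direction of any valid set $S$ is non-negative, so $c(S)\ge\|p\|_d^d$. Hence $\|p\|_d^d\le\kappa\|c\|_{d'}=\kappa\|p\|_d^{d-1}$, and $\|p\|_d\le\kappa$.
\end{proof}

For $\omega:V\to[1,\infty)$ and distinct $u,v\in V$, let $\rho(u,v)$ be the minimum of $\omega(V(P))$ over all $uv$-paths $P$, or $\infty$ if there is none. Let $\rho(v,v):=0$. Then $\rho$ satisfies the triangle inequality. For $s\ge1$, let $V_s:=\{v\in V:\omega(v)\ge s\}$; in particular, $V_1=V$. One should think of $\omega(v)$ as the radius of $v$. The next lemma says that vertices of radius at least $s$ are spread out like disjoint balls of radius $s$ in $\RR^d$.

\begin{lem}\label{Weights}
There is a function $\omega:V\to[1,\infty)$ with $\sum_v\omega(v)^d\le2n$ such that for some $K\in\OO(\sigma^d\ell^2)$, for all $v\in V$ and $R\ge s\ge1$,
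\begin{equation}\label{Growth}
|\{u\in V_s:\rho(u,v)\le R\}|\le K(R/s)^d.
\end{equation}
\end{lem}

\begin{proof}
Define functions $\nu_0,\dots,\nu_\ell$ on $V$, starting with $\nu_0:=1$. Given $\nu_i$, for each $R\in\{1,2,4,\dots,2^{\ell-1}\}$ apply Lemma~\ref{Random} to $\nu_i$ with $M_R:=A\sigma^d\ell R^d$, where $A$ is a large constant. This gives a random set $S_{i,R}$ with probabilities $p_{i,R}$. Let
\[\nu_{i+1}(v):=\sum_R\big(2R\,p_{i,R}(v)\big)^d.\]
There are $\ell$ values of $R$, so $\nu_{i+1}(V)\le\frac12\nu_i(V)$ if $A$ is large enough. Let $\omega:=(\nu_0+\dots+\nu_\ell)^{1/d}$. Then $\omega\ge1$ and $\sum_v\omega(v)^d\le2n$. Also $\nu_\ell(V)\le1$.

Fix $v$ and one of the above values of $R$, and let $B:=\{u\ne v:\rho(u,v)\le R\}$. Let $i<\ell$. Since $\omega\ge2R\,p_{i,R}$, a path of $\omega$-weight at most $R$ avoids $S_{i,R}$ with probability at least $\frac12$. So each $u\in B$ shares a component of $G-S_{i,R}$ with $v$ with probability at least $\frac12$. That component has $\nu_i$-weight at most $M_R$, and thus $\nu_i(B)\le2M_R$. Summing over $i$,
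\[\sum_{u\in B}\omega(u)^d\le2\ell M_R+1\in\OO(\sigma^d\ell^2R^d).\]
The final bound extends to all real $R\in[1,2^{\ell-1}]$ by rounding $R$ up. It extends to $R>2^{\ell-1}$ because then $2n\le4R^d$. Each vertex of $B\cap V_s$ contributes at least $s^d$ to the sum. Adding $1$ for $v$ itself gives \eqref{Growth}.
\end{proof}

Fix such a function $\omega$. We use the following well-known decomposition; see Linial and Saks~\cite{LS}.

\begin{lem}\label{Clusters}
For each $r>0$ there is a partition $\CC_r$ of $V$ into \defn{clusters} of $\rho$-diameter at most $4\ell r$, coloured with at most $\ell$ colours, such that distinct clusters of the same colour are at distance more than $2r$.
\end{lem}

\begin{proof}
For each colour in turn, declare all unclustered vertices available. While some vertex $v$ is available, let $B_j$ be the set of available vertices within distance $2rj$ of $v$, and take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$. Then $j\le\log n$. Make $B_j$ a cluster of the current colour, and make all of $B_{j+1}$ unavailable. Each colour covers at least half of the previously unclustered vertices, so $\ell$ colours suffice.
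\end{proof}

For powers of two $s\le L$, divide $\TT_L$ into $(L/s)^d$ half-open cubes of side $s$, called \defn{$s$-cells}. The next lemma is the heart of the proof.

\begin{lem}\label{Map}
There is a constant $A\ge1$ such that if $L$ is a power of $2$ and $N:=n/L^d\ge A\sigma^d\ell^{d+9}$, then there is a map $f:V\to\TT_L$ such that:
\begin{enumerate}[(i)]
\item $\|f(u)-f(v)\|\le2\ell^2(\omega(u)+\omega(v))$ for each edge $uv$;
\item the number of vertices mapped to each $1$-cell differs from $N$ by at most $N/(2\ell)$;
\item for each power of two $s\le L$, at most $3N$ vertices of $V_s$ are mapped to each $s$-cell.
\end{enumerate}
\end{lem}

\begin{proof}
For each power of two $r\le L$ and each cluster $C\in\CC_r$, choose $U_{r,C}\in[0,1)^d$ uniformly and independently. Define
\[f(v):=\sum_r\sum_{C\in\CC_r}\max\{0,r-\rho(v,C)\}\,U_{r,C}\pmod L.\]
For each $r$ and each colour, at most one term is non-zero at any given vertex. Each term is $1$-Lipschitz with respect to $\rho$, and there are at most $\ell$ values of $r$. This proves (i).

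We first show that no single cluster of $\CC_L$ sends many vertices to one cell. Fix $C\in\CC_L$ and an $s$-cell $\Gamma$. Let $W:=C\cap V_s$, and let $X$ be the number of vertices in $W$ mapped to $\Gamma$. For $v\in C$, the term $L\,U_{L,C}$ makes $f(v)$ uniform on $\TT_L$. So by \eqref{Growth},
\begin{equation}\label{First}
\sum_{v\in W}\Pr(f(v)\in\Gamma)=|W|(s/L)^d\le K(4\ell)^d.
\end{equation}
Now let $Y$ be a non-empty subset of $W$, let $v\in W\setminus Y$, and let $\delta:=\rho(v,Y)$. Note that $2s\le\delta\le4\ell L$. We claim that
\begin{equation}\label{Step}
\Pr\big(f(Y\cup\{v\})\subseteq\Gamma\big)\le(10\ell s/\delta)^d\,\Pr\big(f(Y)\subseteq\Gamma\big).
\end{equation}
This is trivial if $\delta<5\ell$. Otherwise, let $r$ be the largest power of $2$ with $r\le\delta/(5\ell)$. Then $r\le L$. Let $D$ be the cluster of $\CC_r$ containing $v$. Each vertex of $Y$ is at distance at least $\delta-4\ell r\ge r$ from $D$, so $U_{r,D}$ does not affect $f$ on $Y$. Conditional on all the other variables, $f(v)$ is uniform in a cube of side $r$. It therefore lies in $\Gamma$ with probability at most $(s/r)^d$, which proves \eqref{Step}.

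Fix $y\in W$. By \eqref{Growth}, for each $i\ge0$ the vertices $v\in W$ with $2^is<\rho(v,y)\le2^{i+1}s$ contribute at most $K(20\ell)^d$ to the sum $\sum_{v\in W\setminus\{y\}}(10\ell s/\rho(v,y))^d$. Only $\OO(\ell)$ values of $i$ occur. So there is an integer $M_0\in\OO(K\ell^{d+1})$ that bounds both this sum and \eqref{First}. In particular, the factors $(10\ell s/\delta)^d$ in \eqref{Step} sum over $v\in W\setminus Y$ to at most $|Y|M_0$. By induction on $k$,
\[\EE\big[X(X-1)\cdots(X-k+1)\big]\le(k-1)!\,M_0^k,\qquad\text{and so}\qquad\EE\binom Xk\le M_0^k.\]
Let $k:=2\ell+3$ and $M:=2kM_0\in\OO(\sigma^d\ell^{d+4})$. Since $\binom Mk\ge(2M_0)^k$, Markov's inequality gives $\Pr(X\ge M)\le2^{-k}\le1/(8n^2)$. There are at most $n$ clusters in $\CC_L$, and at most $2n$ cells of all sizes. Hence the event $\mathcal E$ that $X<M$ for all $C$ and $\Gamma$ has probability at least $\frac34$.

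We now use the independence of the clusters in $\CC_L$. Fix a colour $j$, and condition on all variables except the $U_{L,C}$ with $C$ of colour $j$. On these clusters, $f$ is then a fixed map followed by independent uniform translations, one for each cluster. Let $\mathcal E_j$ be the event that for each such $C$ and each power of two $s\le L$, every translate of an $s$-cell receives at most $2^dM$ vertices of $C\cap V_s$. This event is unaffected by the translations, so it is determined by the conditioning. Moreover, $\mathcal E$ implies $\mathcal E_j$.

For an $s$-cell $\Gamma$, let $Y_{j,\Gamma}$ count the vertices of $V_s$ that lie in clusters of $\CC_L$ with colour $j$ and are mapped to $\Gamma$. Its conditional mean $\mu_{j,s}$ is $(s/L)^d$ times the number of vertices of $V_s$ in these clusters. Thus
\[\sum_j\mu_{j,s}=|V_s|(s/L)^d,\]
which equals $N$ if $s=1$, and is always at most $2N$ because $|V_s|s^d\le2n$. If $\mathcal E_j$ holds, then $Y_{j,\Gamma}$ is a sum of independent variables in $[0,2^dM]$. By \eqref{Bernstein},
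\[\Pr\Big(\mathcal E_j\text{ holds and }|Y_{j,\Gamma}-\mu_{j,s}|>\frac N{2\ell^2}\Big)\le2\exp\Big(-\Omega\Big(\frac N{M\ell^4}\Big)\Big).\]
If $A$ is large enough, then this is at most $1/(8n\ell)$. There are at most $2n\ell$ pairs $(j,\Gamma)$. So with probability at least $\frac12$, every $Y_{j,\Gamma}$ is within $N/(2\ell^2)$ of $\mu_{j,s}$. Summing over the colours gives (ii) and (iii).
\end{proof}

Next we turn $f$ into a bijection, following the method of \cite{BK,ACG}.

\begin{lem}\label{Bijection}
Let $L$ and $N$ be as in Lemma~\ref{Map}, and let $a:=m/L=N^{1/d}$. There is a bijection $g:V\to[m]^d$ such that:
\begin{enumerate}[(i)]
\item $\|g(u)-g(v)\|\in\OO(a\ell^2(\omega(u)+\omega(v)))$ for each edge $uv$;
\item for each power of two $s\le L$, every set of diameter at most $as$ contains $\OO(N)$ points of $g(V_s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be given by Lemma~\ref{Map}. For a union $D$ of $1$-cells, let $n_D$ be the number of vertices mapped to $D$. Bisect $[0,L]^d$ repeatedly, cycling through the coordinate directions, until the $1$-cells are reached. This takes $k:=d\log L\le\ell$ rounds, and each box that arises has aspect ratio at most $2$.

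Suppose a box $D$ is cut into $D'$ and $D''$ in round $i$. Then $\alpha:=n_{D'}/n_D$ satisfies $|1-2\alpha|\le1/(2\ell)$. After an affine change of coordinates, Lemma~\ref{Jacobian} gives a homeomorphism of $D$ that fixes its boundary and has Jacobian $2n_{D'}/n_D$ on $D'$ and $2n_{D''}/n_D$ on $D''$. The maps from round $i$ fit together into a homeomorphism $\Phi_i$ of $\TT_L$, where $\Phi_i$ and $\Phi_i^{-1}$ are $(1+\OO(1/\ell))$-Lipschitz.

Let $\Phi:=\Phi_1\circ\dots\circ\Phi_k$. Then $\Phi$ and $\Phi^{-1}$ are $\OO(1)$-Lipschitz. The maps $\Phi_{i+1},\dots,\Phi_k$ preserve each box produced in round $i$. So on a $1$-cell $\Gamma$ the Jacobians telescope, with product $2^kn_\Gamma/n=n_\Gamma/N$. Let $\Psi:=a\Phi$, which maps $\TT_L$ onto $\TT_m$. Then $\Psi(\Gamma)$ has volume exactly $n_\Gamma$.

Let $\Gamma_v$ be the $1$-cell containing $f(v)$. Join $v\in V$ to $x\in[m]^d$ if the unit cube $x+[0,1)^d$ meets $\Psi(\Gamma_v)$. For $Y\subseteq V$, the set $\bigcup_{v\in Y}\Psi(\Gamma_v)$ has volume at least $|Y|$, so it meets at least $|Y|$ unit cubes. By Hall's theorem there is a perfect matching $g$. Since $a\ge1$, we have $\|g(v)-\Psi(f(v))\|\in\OO(a)$ for each $v$.

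Now (i) follows from Lemma~\ref{Map}(i). If $g(Y)$ has diameter at most $as$, then $f(Y)$ has diameter $\OO(s)$ and meets $\OO(1)$ $s$-cells. So (ii) follows from Lemma~\ref{Map}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}(a)]
Let $N_0:=A\sigma^d\ell^{d+9}$, with $A$ from Lemma~\ref{Map}. If $n<N_0$, then $w:=m$ is within the claimed bound and $Q^d_{m,w}$ is complete. Otherwise, choose a power of two $L$ such that $N:=n/L^d$ satisfies $N_0\le N<2^dN_0$. Let $a$ and $g$ be as in Lemma~\ref{Bijection}, so $a\in\OO(\sigma\ell^{1+9/d})$. Place each vertex $v$ at $g(v)$.

For a power of two $s\le L$, an \defn{$s$-block} is a product of $d$ sets of the form $\{i\in[m]:jas<i\le(j+1)as\}$, where $j\in\{0,\dots,L/s-1\}$. The $s$-blocks partition $[m]^d$, and these partitions are nested. Each $s$-block holds at most $C_1N$ vertices of $V_s$, for some constant $C_1$. Fix a constant power of two $b$ with $(b/2)^d\ge C_1$.

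For $k=1,2,\dots$, as long as $s:=b2^k\le L$, perform the following round. In each $s$-block, permute the vertices that occupy points with $h\ge2^{k-1}$, so that every vertex of $V_s$ in the block occupies a point with $h\ge2^k$. This is possible for three reasons. First, the vertices of $V_s$ already occupy points with $h\ge2^{k-1}$, trivially if $k=1$ and by the previous round otherwise. Second, earlier rounds moved no vertex out of its $s$-block, so the block still holds at most $C_1N$ vertices of $V_s$. Third, the block has at least $\lfloor ab\rfloor^d\ge(b/2)^dN\ge C_1N$ points with $h\ge2^k$.

Let $x(v)$ be the final position of $v$. Then $x:V\to[m]^d$ is a bijection. We claim that
\begin{equation}\label{Final}
\|x(v)-g(v)\|\le2ab\,h(x(v))\qquad\text{and}\qquad\min\{\omega(v),L\}\le2b\,h(x(v)).
\end{equation}
The first inequality is trivial if $v$ never moves. If $v$ last moves in round $k$, then $h(x(v))\ge2^{k-1}$ and $v$ never leaves its $b2^k$-block, so the inequality holds. The second is trivial if $\min\{\omega(v),L\}<2b$. Otherwise, take the largest $k\ge1$ with $b2^k\le\min\{\omega(v),L\}$. After round $k$, the vertex $v$ occupies a point with $h\ge2^k$, and later rounds only permute such points. This proves \eqref{Final}.

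Consider an edge $uv$ with $\omega(u)\ge\omega(v)$, and let $h^*:=\max\{h(x(u)),h(x(v))\}$. If $\omega(u)\ge L$, then $\|x(u)-x(v)\|\le m=aL\le2abh^*$. Otherwise $\omega(u)\le2bh^*$, and
\[\|x(u)-x(v)\|\le4abh^*+\|g(u)-g(v)\|\in\OO(a\ell^2h^*).\]
Hence $x$ embeds $G$ in $Q^d_{m,w}$ for some $w\in\OO(a\ell^2)\subseteq\OO(\sigma\log^{3+9/d}m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}(b)]
Represent $x\in[m]^d$ by the closed Euclidean ball of radius $\sqrt d\,wh(x)$ whose centre has coordinates $\min\{x_i,m-x_i\}$. The centres for $x$ and $y$ are at distance at most $\sqrt d\,\|x-y\|$, so adjacent vertices have intersecting balls. Suppose a point $z$ lies in the ball of a vertex $x$ with $h(x)=2^k$. Then each $x_i$ is a multiple of $2^k$ within distance $\sqrt d\,w2^k$ of $z_i$ or $m-z_i$. This leaves $\OO(w^d)$ choices of $x$ for each of the at most $1+\log m$ values of $k$.
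\end{proof}

For completeness we prove (c), using the random sphere argument of Har-Peled~\cite{HarPeled}.

\begin{proof}[Proof of Theorem~\ref{General}(c)]
Let the ball of a vertex $v$ have radius $r_v$, and place the weight $\mu(v)$ at its centre. Assume the total weight is $1$. Let $\gamma:=1/(2q)$, where $q$ balls of radius $\frac12$ suffice to cover a ball of radius $2$. Let $B(z,r)$ be a smallest closed ball of weight at least $\gamma$.

If $r=0$, let $S$ consist of the at most $k$ vertices centred at $z$. Otherwise, $B(z,2r)$ has weight at most $\frac12$. In this case, choose $R\in[r,2r]$ uniformly, and let $S$ consist of the vertices whose balls meet the boundary of $B(z,R)$. In both cases, each component left by deleting $S$ has weight at most $1-\gamma$.

Let $p(v):=\Pr(v\in S)$, and suppose $r>0$. Then $p(v)\le2\min\{r_v,r\}/r$. If $p(v)>0$, then the ball of $v$ contains a ball of radius $\min\{r_v,r\}$ that lies in $B(z,4r)$. Comparing volumes gives $\sum_vp(v)^d\le8^dk$, which also holds if $r=0$. By H\"older's inequality, some outcome has $c(S)\le8k^{1/d}\|c\|_{d/(d-1)}$. Repeating this $\OO(1)$ times on the heaviest component reduces its weight to at most $\frac12$.
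\end{proof}

\section{Proof of Theorem~\ref{Main}}

This section shows that minor-free graphs are separable in dimension $2$. Bounds of this type, with other dependence on $t$, appear in \cite{BLR,Weighted}. To get linear dependence, we run the argument of Plotkin, Rao and Smith~\cite{PRS} with costs.

\begin{lem}\label{Minor}
Every $n$-vertex $K_t$-minor-free graph $G$ is $(2,10t\sqrt{\ln5n})$-separable.
\end{lem}

\begin{proof}
Let $V:=V(G)$. We may assume $\mu(V)=1$ and $\|c\|_2=1$. Increase every cost by $n^{-1/2}$, and let $a(v):=c(v)^2$. Now $a(v)\ge1/n$ and $a(V)\le4$. Let $\lambda:=t\sqrt{\ln5n}$ and $R:=(\ln5n)/\lambda$. Call a set \defn{heavy} if its weight exceeds $\frac12$. We may assume that $G$ has a heavy component. So there is a triple $(D,Z,\XX)$ such that:
\begin{itemize}
\item $D$ is a heavy connected set, and $N(D)\subseteq Z\cup\bigcup\XX$;
\item $c(Z)\le2\lambda\,a(V\setminus D)$;
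\item $\XX$ is a family of pairwise disjoint, pairwise adjacent, connected subsets of $V\setminus D$, each of cost at most $2tR$.
\end{itemize}
Choose one with $D$ minimal, and discard the members of $\XX$ with no neighbour in $D$. Note that $|\XX|<t$. For $u,x\in D$, let $\delta_u(x)$ be the least cost of a $ux$-path in $G[D]$, counting both ends. Let $B_u:=\{x\in D:\delta_u(x)<R\}$.

First suppose that some $B_u$ is not heavy. For $r\in(0,R]$, let
\[U_r:=\{x\in D:\delta_u(x)-c(x)<r\}\quad\text{and}\quad Z_r:=\{x\in U_r:\delta_u(x)\ge r\}.\]
Then $U_r\setminus Z_r$ is a subset of $B_u$ with no neighbour in $D\setminus U_r$. Let $W(r):=\frac1n+\int_0^rc(Z_s)\,ds$. Each vertex $x$ lies in $Z_s$ for an interval of values $s$ of length at most $c(x)$, so $W(r)\le\frac1n+a(U_r)$. Hence $W(r)\le5$, and $W(r)\le2a(U_r)$ because $u\in U_r$. If $c(Z_r)>\lambda W(r)$ for all $r$, then $W(R)>e^{\lambda R}/n=5$, which is impossible. So $c(Z_r)\le2\lambda\,a(U_r)$ for some $r$. Let $Y:=Z_r$, and add $Y$ to $Z$. Any heavy component of $G[D]-Y$ avoids $U_r$.

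Now suppose that every $B_u$ is heavy. Then any two of these sets meet, so any two vertices of $D$ are joined by a path in $G[D]$ of cost less than $2R$. Fix a vertex of $D$, and join it by such paths to a neighbour of each member of $\XX$. This gives a non-empty connected set $Y\subseteq D$ of cost at most $2tR$. Add $Y$ to $\XX$. Still $|\XX|<t$, since $G$ is $K_t$-minor-free.

In either case, a heavy component of $G[D]-Y$, with the updated $Z$ and $\XX$, would contradict the minimality of $D$. So there is none. Let $S:=Z\cup\bigcup\XX$. Each component of $G-S$ lies in a component of $G[D]-Y$ or avoids $D$, and so is not heavy. Finally, $c(S)\le8\lambda+2t^2R=10t\sqrt{\ln5n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} and Corollary~\ref{Discs}]
By Lemma~\ref{Minor} and Theorem~\ref{General}(a), there exists $w\in\OO(t\log^8m)$ such that every $K_t$-minor-free graph with at most $m^2$ vertices is contained in $Q^2_{m,w}$. Corollary~\ref{Discs} follows from Theorem~\ref{General}(b) with $m:=\lceil\sqrt n\,\rceil$.

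Let $H:=Q^1_{m,w}$. Since $h(x)\le h(x_i)$ for each coordinate $x_i$ of $x$, the graph $Q^2_{m,w}$ is a subgraph of $H\boxtimes H$. It remains to bound the pathwidth of $H$. For $j\in[m]$, let $A_j:=\{i\in[m]:\|i-j\|\le wh(i)\}$. Distinct multiples of $2^k$ in $[m]$ are at cyclic distance at least $2^k$, so $|A_j|\le(2w+1)(1+\log m)$. If $ij\in E(H)$ and $h(i)\ge h(j)$, then $i,j\in A_j$. For $i\notin A_1$, the indices $j$ with $i\in A_j$ form a non-empty interval of $[m]$. So $(A_1\cup A_j:j\in[m])$ is a path-decomposition of $H$ with width $\OO(w\log m)\subseteq\OO(t\log^9m)$.
\end{proof}

\section{Proof of Theorem~\ref{Trees}}

This section proves Theorem~\ref{Trees}. The plan is to give each vertex a rough position in a product of binary trees, and then to use pendant leaves to distinguish vertices with the same rough position. The first lemma supplies the rough positions. It is a variant of a construction of Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR}. In a complete rooted tree, leaves have height $0$.

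\begin{lem}\label{TreePartition}
Let $0<\beta<1$ and $a,D\ge1$, and let $q$ be a power of $2$ with $q^{1-\beta}\ge2D$. Let $G$ be a graph with at most $q^k$ vertices and maximum degree at most $D$. Suppose that every $U\subseteq V(G)$ has an ordering in which at most $a|U|^\beta$ edges join any initial segment to the rest of $U$. Then there is a map $\tau$ from $V(G)$ to the complete $q$-ary tree of height $k$ such that adjacent vertices have equal or adjacent images, and each node of height $j$ receives at most $12Daq^2q^{\beta j}$ vertices.
\end{lem}

\begin{proof}
Let $K:=6Daq^2$. We prove by induction on $k$ that any given set $R$ of at most $Kq^{\beta k}$ vertices can moreover be sent to the root. The case $k=0$ is trivial, so assume $k\ge1$.

Order $V(G)$ as in the hypothesis, and append dummy elements so that the sequence has length $q^k$. Mark the vertices of $N(R)$. In any sequence of even length with $M$ marks, sliding a window of half the length from one end to the other finds a window with exactly $\lfloor M/2\rfloor$ marks. Split the sequence into such a window and its complement, and recurse on both. After $q-1$ splits we have classes $U_1,\dots,U_q$ of size $q^{k-1}$, each with at most $\lceil D|R|/q\rceil$ marks.

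Each split cuts the original ordering in at most two new places. So at most $2aq\cdot q^{\beta k}$ edges join distinct classes. Let $S$ consist of one end of each such edge, and send $R\cup S$ to the root. Note that $|R\cup S|\le2Kq^{\beta k}$. The set $R_i:=U_i\cap N(R\cup S)$ satisfies
\[|R_i|\le DKq^{\beta k-1}+1+2Daq\cdot q^{\beta k}\le\tfrac12Kq^{\beta(k-1)}+3Daq^2q^{\beta(k-1)}=Kq^{\beta(k-1)}.\]
Apply induction to the subgraph induced by the remaining vertices of $G$ in $U_i$, with the set $R_i$, using the subtree at the $i$-th child of the root.
\end{proof}

A vertex is \defn{interior} in a partition of $V(G)$ if its part contains all its neighbours. The next lemma makes the random set in Lemma~\ref{Fragile} local, by correlated sampling in the manner of Kleinberg and Tardos~\cite{KT}, so that boundedly many samples suffice.

\begin{lem}\label{Partitions}
Let $\GG$ be as in Lemma~\ref{Fragile}, and let $0<\delta<1$. There are integers $r$ and $d_0$ such that for each $d\ge d_0$, every $G\in\GG$ has vertex-partitions $\PP_1,\dots,\PP_d$ where any two vertices in a common part are at distance at most $r$ in $G$, and each vertex is interior in at least $(1-\delta)d$ of the partitions.
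\end{lem}

\begin{proof}
Let $\Delta\ge1$ bound the degrees in $\GG$. Let $c$ and $S$ be given by Lemma~\ref{Fragile} with $\eta:=\delta/(8\Delta)$. Fix an ordering of $V(G)$. Let $\pi_v$ be the distribution of the first vertex in the component of $G-S$ containing $v$, where this vertex is taken to be $v$ if $v\in S$. Then $\pi_v$ is supported on vertices at distance less than $c$ from $v$.

Choose independent exponential variables $E_x$ of rate $1$ for $x\in V(G)$. Assign $v$ to the vertex $x$ that minimises $E_x/\pi_v(x)$. Vertices with the same assignment form a part, and are at distance at most $r:=2c$.

Consider an edge $uv$, and let $\pi^-:=\min\{\pi_u,\pi_v\}$ and $\pi^+:=\max\{\pi_u,\pi_v\}$. With probability at least $1-2\eta$, neither $u$ nor $v$ is in $S$. So $\pi^-$ has total mass at least $1-2\eta$, and $\pi^+$ has total mass at most $1+2\eta$. Both $u$ and $v$ are assigned to $x$ if $E_x/\pi^-(x)<E_y/\pi^+(y)$ for all $y\ne x$, and this has probability at least $\pi^-(x)/(1+2\eta)$. Summing over $x$, the vertices $u$ and $v$ share a part with probability at least $1-4\eta$. Hence each vertex is interior with probability at least $1-\delta/2$.

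Take $d$ independent copies of this partition. By Hoeffding's inequality, a given vertex is interior in fewer than $(1-\delta)d$ of them with probability at most $e^{-\delta^2d/2}$. This event depends only on variables at vertices within distance $c$. So the number of such events sharing a variable with it is bounded in terms of $\Delta$ and $c$. For large $d$, the Local Lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trees}]
The $d$-th strong power of a tree $T$ is contained in $T\boxtimes K_{|V(T)|^{d-1}}$, which has treewidth less than $2|V(T)|^{d-1}$. So (2) gives balanced separators of order $\OO(n^{1-1/d})$, and implies (1).

Now assume that $\GG$ has balanced separators of order $\OO(n^\beta)$, where $0<\beta<1$. Let $\delta:=(1-\beta)/4$ and $\gamma:=1-2\delta$, so that $\gamma^2\ge\beta$. Let $r$ and $d_0$ be given by Lemma~\ref{Partitions}. Let $D$ bound the number of vertices in a ball of radius $2r+1$ in any graph of $\GG$. Fix $d\ge d_0$ such that $\delta d\ge1$ and $(1-\delta)d>D$, and such that $q:=2^d$ satisfies $q^{1-\beta}\ge2D$. Implicit constants below depend only on $\GG$.

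Let $G\in\GG$ have $n$ vertices, and let $k\ge0$ be minimal with $q^k\ge n$. Let $G'$ be obtained from $G$ by joining all pairs of vertices at distance at most $2r+1$. We check that Lemma~\ref{TreePartition} applies to $G'$. Each $W\subseteq V(G)$ has an ordering in which $\OO(|W|^\beta)$ edges of $G[W]$ cross each cut: remove a balanced separator, order the components recursively one after another, and put the separator last. Given $U$, apply this to the set $W$ of vertices within distance $2r+1$ of $U$, so $|W|\le D|U|$. An edge of $G'[U]$ crossing a cut yields a path in $G[W]$ of length at most $2r+1$ that crosses the cut. Each edge of $G$ lies on at most $D^2$ of these paths. So the induced ordering of $U$ is as required.

Let $B$ be the complete binary tree of height $k$. Identify the nodes of height $j$ in the complete $q$-ary tree with the $d$-tuples of nodes of height $j$ in $B$, where parents are taken coordinatewise. Lemma~\ref{TreePartition} gives a map $\tau=(\tau_1,\dots,\tau_d)$ such that:
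\begin{itemize}
\item if $\dist_G(u,v)\le2r+1$, then $\tau_i(u)$ and $\tau_i(v)$ are equal or adjacent in $B$ for each $i$;
\item each tuple of height $j$ receives $\OO(2^{\beta dj})$ vertices.
\end{itemize}
Let $T$ be obtained from $B$ by attaching $\lceil A2^{\gamma j}\rceil$ new leaves to each node of height $j$, where $A\ge2$ is a constant chosen below. Since $\gamma<1$, the tree $T$ has $\OO(A2^k)=\OO(An^{1/d})$ vertices.

Let $\PP_1,\dots,\PP_d$ be given by Lemma~\ref{Partitions}. For each vertex $v$, take the set of indices $i$ such that $v$ is interior in $\PP_i$, and delete one element to obtain a set $F(v)$. There are more than $D$ choices. So we can greedily ensure that $F(u)\ne F(v)$ whenever $0<\dist_G(u,v)\le r$. Note that $|F(v)|\ge\gamma d$.

For each $i\in[d]$ and each part $P\in\PP_i$, choose a vertex $v_P\in P$ and let $b_{i,P}:=\tau_i(v_P)$. Choose one of the new leaves $l_{i,P}$ at $b_{i,P}$, uniformly and independently. For $v\in P$, define
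\[\phi_i(v):=\begin{cases}l_{i,P}&\text{if }i\in F(v),\\ b_{i,P}&\text{otherwise.}\end{cases}\]
Let $uv\in E(G)$. If $u$ and $v$ share a part $P$ of $\PP_i$, then $\phi_i(u),\phi_i(v)\in\{b_{i,P},l_{i,P}\}$. If they lie in distinct parts $P$ and $P'$, then neither is interior, so their images are $b_{i,P}$ and $b_{i,P'}$; moreover $\dist_G(v_P,v_{P'})\le2r+1$. In both cases, $\phi_i(u)$ and $\phi_i(v)$ are equal or adjacent in $T$. It remains to make $\phi:=(\phi_1,\dots,\phi_d)$ injective.

Fix a vertex $v$, where $\tau(v)$ has height $j$. Suppose that $u\ne v$ and that $\phi(u)=\phi(v)$ has positive probability. Then $F(u)=F(v)$. So $\dist_G(u,v)>r$, and $u$ and $v$ lie in distinct parts of every $\PP_i$. These two parts have the same node $b_{i,P}$, which is equal or adjacent to each of $\tau_i(u)$ and $\tau_i(v)$. Thus there are $\OO(1)$ possibilities for $\tau(u)$, each of height at most $j+2$, and $\OO(2^{\beta dj})$ possibilities for $u$.

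For each such $u$ and each $i\in F(v)$, the images $\phi_i(u)$ and $\phi_i(v)$ are independent random leaves at a node of height at least $j-1$. Since $\gamma^2\ge\beta$ and $\gamma d\ge1$,
\[\sum_{u\ne v}\Pr(\phi(u)=\phi(v))\in\OO\Big(2^{\beta dj}\big(A2^{\gamma(j-1)}\big)^{-\gamma d}\Big)\subseteq\OO(1/A).\]
Each event $\phi(u)=\phi(v)$ depends on at most $2d$ of the variables $l_{i,P}$, and each variable affects at most $D$ vertices. So the events sharing a variable with a given event have total probability $\OO(1/A)$. For a large enough constant $A$, the Local Lemma gives an outcome in which $\phi$ is injective. Hence $G$ is contained in the $d$-th strong power of $T$, and $T$ depends only on $\GG$ and $n$.
\end{proof}

\section{Open Problems}

Proposition~\ref{Lower} applies only when the factors do not depend on the graph. Is every $n$-vertex $K_t$-minor-free graph contained in $H_1\boxtimes H_2$ for some graphs $H_1$ and $H_2$ with $\OO_t(\sqrt n)$ vertices and treewidth $\OO_t(1)$? Apart from the values of the constants, this would contain the product theorems of \cite{Source} and \cite{LNW} quoted in the introduction. We do not know the answer even for planar graphs.

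For fixed $t\ge3$, the least possible treewidth of $H$ in Theorem~\ref{Main} lies between $\Omega(\sqrt{\log m})$ and $\OO(\log^9m)$. We have not optimised the exponent. Can one take $w\in\OO_t(\sqrt{\log m})$ in the graph $Q^2_{m,w}$?

Finally, our proof of Theorem~\ref{Trees} uses a number of trees that depends on the whole class. Can $d$ be bounded in terms of the separator exponent $\beta$ alone?

\end{document}
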